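\documentclass[10pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\Tl}{\mathbb T_\lambda}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pin}{\psi_{\rm in}}
\newcommand{\tpsi}{\widetilde\psi}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Global weak solutions to the cubic Dirac equation]{Global weak solutions to the cubic Dirac equation for arbitrary finite-charge data}
\author{Claude}
\date{Autonomous unpublished manuscript}

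\begin{abstract}
We prove that the cubic Dirac equation with the Soler or the Thirring nonlinearity has global weak solutions for every initial datum of finite charge. The result holds in all space dimensions $d\ge2$, for any mass and for either sign of the coupling. The solutions conserve the total charge and belong to $C_tL^2_x\cap L^3_{\rm loc}$, so the cubic term is a locally integrable function. They are obtained by intermittent convex integration and are far from unique: every continuous path in $L^2$ of constant positive charge is a uniform limit of such solutions.

We also prove two complementary results. There are nonzero weak solutions with compact support in space-time. For $d\ge3$, the existence theorem fails if one asks for local conservation of charge, or for integrability in $L^4_{\rm loc}$.

The main ingredient is a family of building blocks that travel at the speed of light and have anisotropic tails. The null structure allows them to cancel an error of arbitrary sign in $L^1$. As far as we know, global existence for general large data was open even for smooth compactly supported data and distributional solutions.

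\medskip
\noindent Keywords. Cubic Dirac equation; Soler model; Thirring model; Global weak solutions; Convex integration; Null structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background}
We study the Cauchy problem for the cubic Dirac equation on $\R^{1+d}$, a classical model of a self-interacting relativistic spinor field:
\begin{equation}\label{eq:NLD}
\D\psi-m\beta\psi+N(\psi)=0,\qquad \D:=i(\partial_t+\alpha\cdot\nabla).
\end{equation}
Here $\psi$ takes values in $\Cn$ and $m\in\R$ is the mass. The matrices $\alpha_1,\dots,\alpha_d,\beta$ are Hermitian, anticommute pairwise, and have square equal to the identity. Writing $\langle a,b\rangle:={\rm Re}(a^\dagger b)$, we take
\begin{equation}\label{eq:N}
N(\psi):=g_1\langle\beta\psi,\psi\rangle\beta\psi
+g_2\Big(|\psi|^2\psi-\sum_{j=1}^d\langle\alpha_j\psi,\psi\rangle\alpha_j\psi\Big),
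\qquad g_1,g_2\in\R,\quad g_1+g_2\neq0.
\end{equation}
The case $g_2=0$ is the Soler model \cite{So}, and the case $g_1=0$ is the Thirring model \cite{Th}. See \cite{BC} for the physical background.

Smooth solutions satisfy the continuity equation
\begin{equation}\label{eq:cont}
\partial_t|\psi|^2+\sum_{j=1}^d\partial_j\langle\alpha_j\psi,\psi\rangle=0,
\end{equation}
and hence conserve the charge $\|\psi(t)\|_{L^2}^2$. The scaling-critical Sobolev space is $\dot H^{(d-1)/2}$, so the charge is critical for $d=1$ and supercritical for $d\ge2$. The energy is conserved too, but it is unbounded in both directions and controls no norm.

In one dimension the large data problem is well understood. For the Thirring model, Delgado \cite{De} obtained global solutions in $H^1$ and Candy \cite{Ca} proved global well-posedness in $L^2$. For the Soler (Gross--Neveu) model, see Huh--Moon \cite{HM} and Zhang--Zhao \cite{ZZ}.

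For $d=3$, Escobedo--Vega \cite{EV} proved local well-posedness in $H^s$ with $s>1$, and Machihara--Nakanishi--Ozawa \cite{MNO} obtained small global solutions in these spaces. Small data in the critical space, for $d=2,3$, were treated by Bejenaru--Herr \cite{BH1,BH2} in the massive case and by Bournaveas--Candy \cite{BoC} in the massless case. Large global solutions are known for special classes of data. Bachelot \cite{Ba}, D'Ancona--Okamoto \cite{DO} and Candy--Herr \cite{CH} considered data that nearly satisfy the Majorana condition, and other classes were found by Dong--Li--Zhao \cite{DLZ} and Candy--Herr--Nakanishi \cite{CHN}. Some restriction is necessary for smooth solutions: Dong--Zhao \cite{DZ} have recently proved finite time blow-up for the three-dimensional Soler model.

This leaves the question whether \emph{every datum has a global solution in the sense of distributions}. For defocusing wave and Schr\"odinger equations, the energy bound and compactness give a positive answer. For \eqref{eq:NLD} the only available bound is in $L^\infty_tL^2_x$. It gives no compactness and does not even make $N(\psi)$ integrable. Dias--Figueira \cite{DF} constructed weak solutions of a related radial system whose coupling vanishes at the origin. We know of no result for \eqref{eq:NLD} with general large data when $d\ge2$.

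Convex integration can produce solutions in the absence of a priori estimates. De Lellis--Sz\'ekelyhidi \cite{DS} used it to recover and strengthen Scheffer's example \cite{Sc} of a compactly supported Euler flow, and Wiedemann \cite{Wi} applied their method to obtain global weak Euler solutions for all $L^2$ data. Concentrated building blocks were developed by Buckmaster--Vicol \cite{BV} for the Navier--Stokes equations and by Modena--Sz\'ekelyhidi \cite{MS} for the transport equation. For semilinear dispersive equations, non-uniqueness was shown by Christ \cite{Ch} and more recently by Gismondi--Ma--Pathak--Radu \cite{GMPR}, Peng \cite{Pe} and Qu--Zhang \cite{QZ}. In these four works the nonlinearity is given a generalized meaning through a frequency decomposition.

\subsection{Main results}
We use the usual notion of distributional solution.

\begin{defn}[Weak solutions]\label{def:weak}
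Let $J\subseteq\R$ be a closed interval. A function $\psi\in C(J;L^2(\R^d))$ is a weak solution to \eqref{eq:NLD} on $J$ if $|\psi|^3$ is integrable on compact subsets of $J\times\R^d$ and
\begin{equation}\label{eq:weak}
\iint\langle\psi,\D\varphi-m\beta\varphi\rangle+\langle N(\psi),\varphi\rangle\dd x\dd t=0
\end{equation}
for every smooth $\Cn$-valued $\varphi$ with compact support in the interior of $J\times\R^d$. It is called global if $J=\R$.
\end{defn}

Our most general statement is the following approximation theorem.

\begin{thm}\label{thm:approx}
Let $d\ge2$ and $0\le s<\frac14$. Let $\tpsi\in C(\R;H^s)$ be such that $t\mapsto\|\tpsi(t)\|_{L^2}$ is smooth and positive. For every finite set $Z\subset\R$ and every $\varepsilon_*>0$ there exists $\psi$ with the following properties.
\begin{enumerate}
\item[(i)] Weak solution: $\psi$ is a global weak solution to \eqref{eq:NLD}.
\item[(ii)] Regularity: $\psi\in C(\R;H^s)\cap C(\R\setminus Z;L^3)$.
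\item[(iii)] Prescribed charge: $\|\psi(t)\|_{L^2}=\|\tpsi(t)\|_{L^2}$ for all $t\in\R$.
\item[(iv)] Small deviation: $\|\psi(t)-\tpsi(t)\|_{H^s}\le\varepsilon_*$ for all $t\in\R$.
\item[(v)] Prescribed values: $\psi(t)=\tpsi(t)$ for all $t\in Z$.
\end{enumerate}
\end{thm}

It answers the question above.

\begin{thm}[Global existence]\label{thm:exist}
Let $d\ge2$. For every $\pin\in L^2(\R^d)$ there is a global weak solution to \eqref{eq:NLD} such that
\[
\psi(0)=\pin,\qquad\|\psi(t)\|_{L^2}=\|\pin\|_{L^2}\quad\text{for all }t\in\R.
\]
Given $T>0$, one may also prescribe $\psi(T)$ to be any element of $L^2$ with the same charge. In particular, there are infinitely many such solutions whenever $\pin\ne0$.
\end{thm}

If the charge is not prescribed, the construction can be localized, and uniqueness fails for the zero datum as well.

\begin{thm}[Compactly supported solutions]\label{thm:compact}
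Let $d\ge2$, $0\le s<\frac14$ and $\varepsilon_*>0$. Let $\Omega\subseteq\R^{1+d}$ be open and $\tpsi\in C_c^\infty(\Omega)$. There is a global weak solution $\psi\in C(\R;H^s\cap L^3)$, compactly supported in $\Omega$, with $\sup_t\|\psi(t)-\tpsi(t)\|_{H^s}\le\varepsilon_*$.
\end{thm}

The last result limits what a general existence theorem can assert.

\begin{thm}[Obstruction to local conservation]\label{thm:obstr}
Let $d\ge3$ and $T>0$. Let $\pin(x)=|x|^{-(d+1)/3}\mathbf 1_{\{|x|<1\}}\xi$ with $\xi\in\Cn\setminus\{0\}$, so that $\pin\in L^2$. No weak solution on $[0,T]$ with datum $\pin$ satisfies \eqref{eq:cont} in the sense of distributions on $(0,T)\times\R^d$. Moreover, no such solution belongs to $L^4_{\rm loc}((0,T)\times\R^d)$.
\end{thm}

\medskip
\noindent\textbf{Comments on main results.}

(i) \textbf{Large data.} Theorem \ref{thm:exist} requires no smallness, symmetry or regularity, and it applies to the blow-up data of \cite{DZ}. Weak solutions can be concatenated by Lemma \ref{lem:glue}. For a smooth datum one can therefore follow the classical solution on any compact subinterval of its lifespan and continue it globally from there.

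(ii) \textbf{The class of solutions.} The space $L^3_{\rm loc}$ is the natural one for a cubic term, and no renormalization is involved. By Theorem \ref{thm:obstr}, when $d\ge3$ one can neither replace $L^3_{\rm loc}$ by $L^4_{\rm loc}$ in Theorem \ref{thm:exist}, nor replace conservation of the total charge by \eqref{eq:cont}. We do not decide the exponents between $3$ and $4$, and we do not claim that our solutions have finite energy.

(iii) \textbf{The dimension.} Theorem \ref{thm:compact} is false for the Thirring model with $d=1$. Indeed, split $\psi=u+v$ along the eigenspaces of $\alpha_1$, so that $i(\partial_t+\partial_1)u=m\beta v-2g_2|v|^2u$. Then $(\partial_t+\partial_1)|u|\le|m||v|$ on almost every characteristic, and a similar bound holds for $v$. Gronwall's inequality in $L^1$ shows that a compactly supported weak solution vanishes.

\medskip
\noindent\textbf{New methods for the cubic Dirac equation.}
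The equation contains no pressure that could absorb part of the error, so the average of the nonlinearity must be able to point in every direction. Cancellations of this kind, based on a difference of squares, appear for quadratic nonlinearities in Li--Qu--Zeng--Zhang \cite{LQZZ} and Qu--Zhang \cite{QZ}. The cubic statement that we need is Lemma \ref{lem:geom}.

The main difficulty is that $N$ is not a divergence, while the error has to be small in $L^1$. Consider a bump of amplitude $A$ and size $r$. Its derivative is negligible compared with $A^3$ only if $A^2r\gg1$. On the other hand, the oscillating part of the cubic term can be removed by a small corrector only if $A^2r\ll1$.

We meet the two requirements in different directions. Our block has thickness $\varepsilon A^{-2}$ across a null hyperplane and width $\varepsilon^{-1}A^{-2}$ along it. By the null structure, the leading cubic term lies in the component of the equation that can be solved at the short scale. The other component involves derivatives at the long scale only.

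The corrector must also spread the cubic term from the bump over a much larger period cell. We do this through rectangles of dimensions $L\times L^\gamma$ with $L$ increasing. The corrector is bounded in $L^3$ if $\gamma<2$, and its error is bounded in $L^1$ if $\gamma>1$. We take $\gamma=\frac54$. Each step then reduces the error by a fixed factor, and the perturbation is as small as we wish in $C_tL^2_x$. This smallness lets us keep both the datum and the charge.

\medskip
\noindent\textbf{Organization.}
Section \ref{sec2} states the iteration and reduces the error to locally constant pieces. The blocks and the perturbation are constructed in Section \ref{sec3}, and the new error is estimated in Section \ref{sec4}. The theorems are proved in Section \ref{sec5}. Appendix \ref{appA} contains the proof of the geometric lemma.

\medskip
\noindent\textbf{Notations.}
We regard $\Cn$ as a real Euclidean space with the product $\langle\cdot,\cdot\rangle$. Norms of functions of $(t,x)$ are taken in $x$ at fixed time, unless a domain is indicated. The letter $\omega$ denotes either of the two weights $1$ and $e^{-|x|}$, and
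\[
\|f\|_{p,\omega}:=\Big(\int_{\R^d}|f|^p\omega\dd x\Big)^{1/p}.
\]
For an open set $I\subseteq\R$, let $\X(I)$ be the space of smooth maps $I\times\R^d\to\Cn$ whose support meets $K\times\R^d$ in a compact set for every compact $K\subset I$. The mean of a periodic function $f\ge0$ is denoted by $\overline f$. We write $a\lesssim b$ for $a\le Cb$. Unless stated otherwise, $C$ depends only on the matrices and on $g_1,g_2$. From now on $d\ge2$.

\section{Main iteration and localization}\label{sec2}

\subsection{Main iteration}
For a smooth function $\psi$ we define its error by
\begin{equation}\label{eq:R}
R[\psi]:=\D\psi-m\beta\psi+N(\psi),
\end{equation}
and we write $R_q:=R[\psi_q]$. One step of the iteration removes a fixed fraction of a prescribed compactly supported part $G$ of the error.

\begin{thm}[Main iteration]\label{thm:iter}
There are constants $\kappa\in(0,1)$ and $M>0$ with the following property. Let $\Omega\subseteq\R^{1+d}$ be open, $\psi_q\in C^\infty(\Omega)$, $G\in C_c^\infty(\Omega)$, $0\le s<\frac14$ and $\delta>0$. Then there exists $\psi_{q+1}$ with $\psi_{q+1}-\psi_q\in C_c^\infty(\Omega)$ such that, at every time and for both weights $\omega$,
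\begin{align}
\|R_{q+1}-R_q+G\|_{1,\omega}&\le\kappa\|G\|_{1,\omega}+\delta,\label{it:R}\\
\|\psi_{q+1}-\psi_q\|_{3,\omega}^3&\le M\|G\|_{1,\omega}+\delta,\label{it:L3}\\
\|\psi_{q+1}-\psi_q\|_{H^s}&\le\delta.\label{it:Hs}
\end{align}
Suppose in addition that
\begin{equation}\label{it:hyp}
\Omega=I\times\R^d,\qquad\psi_q\in\X(I),\qquad\|\psi_q(t)\|_{L^2}>0\quad\text{for all }t\in I.
\end{equation}
Then $\psi_{q+1}$ can be chosen so that also
\begin{equation}\label{it:Q}
\|\psi_{q+1}(t)\|_{L^2}=\|\psi_q(t)\|_{L^2}\quad\text{for all }t\in I.
\end{equation}
\end{thm}

The functions in \eqref{it:R}--\eqref{it:Hs} have compact support in $\Omega$ and are extended by zero. The constants $\kappa$ and $M$ do not depend on $\psi_q$ or $G$, so no derivative bounds have to be propagated.

\subsection{Localization procedure}
We replace $G$ by a function that is constant on most of each cell of a fine grid. The grid is tilted so that the estimate holds on every time slice.

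\begin{lem}\label{lem:loc}
Let $G\in C_c^\infty(\Omega)$ and $\eta>0$. There are finitely many functions $\chi_j\in C_c^\infty(\Omega;[0,1])$ with pairwise disjoint supports, and vectors $\xi_j\in\Cn\setminus\{0\}$, such that at every time
\begin{equation}\label{eq:loc}
\Big\|G-\sum_j\chi_j\xi_j\Big\|_{L^1}+\sum_j|\xi_j|\,\|\chi_j-\chi_j^3\|_{L^1}\le\eta.
\end{equation}
\end{lem}

\begin{proof}
Use the coordinates $(X_0,\dots,X_d)=(t+x_1,x_1,\dots,x_d)$. Let $\tau,\ell\in(0,\frac12)$, and let $h\in C_c^\infty((0,1);[0,1])$ equal $1$ on $[\tau,1-\tau]$. For $j\in\Z^{1+d}$ put
\[
\chi_j:=\prod_{k=0}^dh(X_k/\ell-j_k).
\]
Let $\xi_j$ be the value of $G$ at the center of the cell $\{X\in\ell(j+[0,1]^{1+d})\}$, and discard the indices with $\xi_j=0$. For small $\ell$, the remaining cells and $\supp G$ lie in a fixed compact set $K\subset\Omega$.

Let $E$ be the set of points where some $X_k/\ell$ is within distance $\tau$ of $\Z$. At fixed $t$, each $X_k$ is a translate of a spatial coordinate. Hence every time slice of $E\cap K$ has measure at most $C_K\tau$. Outside $E$ we have $\chi_j=\chi_j^3$ and $|G-\sum_j\chi_j\xi_j|\le C_G\ell$. The functions $|G-\sum_j\chi_j\xi_j|$ and $\sum_j|\xi_j|(\chi_j-\chi_j^3)$ vanish outside $K$ and are bounded by $2\sup|G|$. Thus the left side of \eqref{eq:loc} is at most $C_{G,K}(\tau+\ell)$, and we take $\tau$ and $\ell$ small.
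\end{proof}

Since the supports are disjoint and $\omega\le1$, it follows from \eqref{eq:loc} that
\begin{equation}\label{eq:loc2}
\sum_j|\xi_j|\int_{\R^d}\chi_j\omega\dd x\le\|G\|_{1,\omega}+\eta.
\end{equation}

We shall also use an elementary form of the decorrelation estimates of \cite{BV,MS}.

\begin{lem}\label{lem:avg}
Let $f\ge0$ be a continuous function on $\R^d$ that depends only on $x_1,x_2$ and is periodic in each of them, with periods at most $\ell\le1$. If $\varphi$ is a real Lipschitz function supported in $\{|x|\le r\}$, then
\[
\Big|\int_{\R^d}\varphi f\dd x-\overline f\int_{\R^d}\varphi\dd x\Big|\le C_r\,\ell\,{\rm Lip}(\varphi)\,\overline f.
\]
\end{lem}

\begin{proof}
Tile $\R^d$ by boxes whose first two sides are the periods and whose other sides equal $\ell$. On each box $\Pi$ we have $\int_\Pi(f-\overline f)=0$ and $\int_\Pi|f-\overline f|\le2\overline f|\Pi|$. Therefore $|\int_\Pi\varphi(f-\overline f)|\le2\sqrt d\,\ell\,{\rm Lip}(\varphi)\overline f|\Pi|$. Sum over the boxes that meet $\supp\varphi$.
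\end{proof}

\section{Perturbations}\label{sec3}
We first construct a periodic block that reduces a constant error. The perturbation is then obtained by placing one block in each cell of Lemma \ref{lem:loc}.

\subsection{Null structure and geometric lemma}
For $\sigma=\pm1$ let $\Sigma_\sigma:=\ker(\alpha_1-\sigma)$. These two complex subspaces are orthogonal and span $\Cn$. Each of $\beta,\alpha_2,\dots,\alpha_d$ maps $\Sigma_\sigma$ onto $\Sigma_{-\sigma}$. For $u\in\Sigma_\sigma$, $v\in\Sigma_{-\sigma}$ and $\psi=u+v$, we thus have
\[
\langle\beta\psi,\psi\rangle=2\langle\beta u,v\rangle,\qquad
\langle\alpha_j\psi,\psi\rangle=2\langle\alpha_ju,v\rangle\quad(j\ge2),
\]
and
\[
|\psi|^2\psi-\langle\alpha_1\psi,\psi\rangle\alpha_1\psi
=(|u|^2+|v|^2)(u+v)-(|u|^2-|v|^2)(u-v)=2|u|^2v+2|v|^2u.
\]
Consequently,
\begin{equation}\label{eq:null}
N(u+v)=B(u,v)+B(v,u),\qquad B(u,v)\in\Sigma_{-\sigma},
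\end{equation}
where
\begin{equation}\label{eq:B}
B(u,v):=2g_1\langle\beta u,v\rangle\beta u+2g_2\Big(|u|^2v-\sum_{j=2}^d\langle\alpha_ju,v\rangle\alpha_ju\Big).
\end{equation}
Over $\R$, the map $B$ is quadratic in its first argument and linear in the second.

Profiles will be functions of $z=(z_1,z_2)\in\R^2$, and on profiles $\partial_1,\partial_2$ denote derivatives in $z$. For $\Phi\in C_c^\infty(\R^2;\Sigma_\sigma)$ set
\begin{equation}\label{eq:c}
c(\Phi):=\int_{\R^2}B(\partial_1\Phi,-\alpha_2\partial_2\Phi)\dd z\in\Sigma_{-\sigma}.
\end{equation}
The next lemma is proved in Appendix \ref{appA}.

\begin{lem}[Geometric Lemma]\label{lem:geom}
There exist $\kappa_0\in(0,1)$ and a finite set $\Lambda$ of pairs $(\sigma,\Phi)$, with $\sigma=\pm1$ and $\Phi\in C_c^\infty((-1,1)^2;\Sigma_\sigma)$, such that the following holds. For every $\xi\in\Cn\setminus\{0\}$ there are $(\sigma,\Phi)\in\Lambda$ and $\mu\in(0,|\xi|]$ with
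\begin{equation}\label{eq:geom}
|\xi+\mu\,c(\Phi)|\le\kappa_0|\xi|.
\end{equation}
\end{lem}

\subsection{Anisotropic correctors}
For $\lambda\ge2$ we work on the torus
\[
\Tl:=\R^2/(\lambda\Z\times\lambda^{5/4}\Z),
\]
with Lebesgue measure, so that its area is $\lambda^{9/4}$. For a compactly supported function $F$ on $\R^2$, let $F^\#$ be the sum of its translates by this lattice. Put $Q_L:=(-L,L)\times(-L^{5/4},L^{5/4})$. If $F$ is supported in $Q_\lambda$, at most four translates are nonzero at any point. Hence
\begin{equation}\label{eq:per}
\|F^\#\|_{L^p(\Tl)}\le4\|F\|_{L^p(\R^2)},\qquad1\le p<\infty.
\end{equation}
Fix a real function $\rho\in C_c^\infty((-1,1))$ with $\sum_{k\in\Z}\rho(\cdot-k)=1$, and define
\[
\Theta_L(z):=L^{-9/4}\rho(z_1/L)\,\rho(z_2/L^{5/4}),\qquad L\ge1.
\]
Then $\Theta_L$ is supported in $Q_L$ and has integral one. Moreover,
\begin{equation}\label{eq:Theta}
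\Theta_\lambda^\#\equiv\lambda^{-9/4},\qquad
L\partial_L\Theta_L=-\partial_1(z_1\Theta_L)-\tfrac54\partial_2(z_2\Theta_L).
\end{equation}

\begin{lem}[Estimates of correctors]\label{lem:cor}
Let $f\in C_c^\infty(Q_1;\Sigma_{-\sigma})$ and $c:=\int f\dd z$. There are $p_1,p_2\in C_c^\infty(Q_1;\Sigma_{-\sigma})$, independent of $\lambda$, such that
\begin{equation}\label{eq:P}
P_1:=\Big(p_1-c\int_1^\lambda z_1\Theta_L\frac{{\rm d}L}L\Big)^\#,\qquad
P_2:=\Big(p_2-\frac54c\int_1^\lambda z_2\Theta_L\frac{{\rm d}L}L\Big)^\#
\end{equation}
satisfy
\begin{gather}
\partial_1P_1+\partial_2P_2=\lambda^{-9/4}c-f^\#,\label{eq:divP}\\
\|P_1\|_{L^3(\Tl)}+\|P_2\|_{L^3(\Tl)}+\|\partial_2P_1\|_{L^1(\Tl)}\le C_f,\label{eq:estP}
\end{gather}
where $C_f$ does not depend on $\lambda\ge2$.
\end{lem}

\begin{proof}
The function $F:=c\Theta_1-f$ has integral zero. Let $F_0(z_1):=\int F(z_1,y)\dd y$ and
\[
p_1(z):=\rho(z_2)\int_{-1}^{z_1}F_0(y)\dd y,\qquad
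p_2(z):=\int_{-1}^{z_2}\big(F(z_1,y)-\rho(y)F_0(z_1)\big)\dd y.
\]
These functions are compactly supported in $Q_1$, and $\partial_1p_1+\partial_2p_2=F$. By \eqref{eq:Theta}, the two integral terms in \eqref{eq:P} contribute $c(\Theta_\lambda-\Theta_1)$ to the divergence before periodization. This gives \eqref{eq:divP}. By scaling,
\[
\|z_1\Theta_L\|_{L^3}\lesssim L^{-1/2},\qquad
\|z_2\Theta_L\|_{L^3}\lesssim L^{-1/4},\qquad
\|\partial_2(z_1\Theta_L)\|_{L^1}\lesssim L^{-1/4}.
\]
All three bounds are integrable on $[1,\infty)$ with respect to ${\rm d}L/L$. Now \eqref{eq:estP} follows from \eqref{eq:per} and Minkowski's inequality.
\end{proof}

\subsection{Building blocks}
The next proposition fixes the constants $\kappa$ and $M$ of Theorem \ref{thm:iter}.

\begin{pro}[Estimates of building blocks]\label{pro:block}
There are $\kappa\in(0,1)$ and $M>0$ with the following property. For every $\xi\in\Cn\setminus\{0\}$ there exist $\sigma=\pm1$ and smooth functions $W_\lambda:\R^{1+d}\to\Cn$, $\lambda\ge2$, which depend only on $t-\sigma x_1$ and $x_2$. They are periodic in these two variables, with periods tending to zero as $\lambda\to\infty$, and they satisfy
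\begin{gather}
\overline{|\xi+\D W_\lambda+N(W_\lambda)|}\le\kappa|\xi|,\label{bl:R}\\
\overline{|W_\lambda|^3}\le M|\xi|.\label{bl:L3}
\end{gather}
Moreover, for every scalar $\chi\in C_c^\infty(\R^{1+d})$ and every $0\le s<\frac14$,
\begin{equation}\label{bl:Hs}
\lim_{\lambda\to\infty}\sup_t\|\chi W_\lambda\|_{H^s}=0.
\end{equation}
\end{pro}

\begin{proof}
\emph{Step 1: Definition.}
Take $(\sigma,\Phi)$ and $\mu$ from Lemma \ref{lem:geom}. By \eqref{eq:null}, Lemma \ref{lem:cor} applies to $f=B(\partial_1\Phi,-\alpha_2\partial_2\Phi)$, and $c=c(\Phi)$. Let $\varepsilon\in(0,1]$, to be fixed in Step 2. On $\Tl$ define
\[
U_0:=\partial_1\Phi^\#,\qquad V_0:=-\alpha_2\partial_2\Phi^\#,\qquad
U:=U_0-i\varepsilon\alpha_2P_2,\qquad V:=V_0-i\varepsilon P_1.
\]
Then $U$ takes values in $\Sigma_\sigma$ and $V$ in $\Sigma_{-\sigma}$. The translates of $Q_1$ are disjoint, so $f^\#=B(U_0,V_0)$. Since $\partial_1V_0+\alpha_2\partial_2U_0=0$, identity \eqref{eq:divP} gives
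\begin{equation}\label{eq:UV}
i(\partial_1V+\alpha_2\partial_2U)=\varepsilon\big(\lambda^{-9/4}c-B(U_0,V_0)\big).
\end{equation}
Define the amplitude $A>0$ and the block by
\begin{equation}\label{eq:W}
\varepsilon^2A^3=\mu\lambda^{9/4},\qquad
W_\lambda(t,x):=A\,(U+\varepsilon^2V)(z),\qquad
z=\Big(\frac{A^2}{2\varepsilon}(t-\sigma x_1),\ \varepsilon A^2x_2\Big).
\end{equation}
For fixed $\varepsilon$ and $\xi$, the amplitude is a constant multiple of $\lambda^{3/4}$. The periods $2\varepsilon\lambda A^{-2}$ and $\varepsilon^{-1}\lambda^{5/4}A^{-2}$ are therefore constant multiples of $\lambda^{-1/2}$ and $\lambda^{-1/4}$.

\emph{Step 2: Proof of \eqref{bl:R} and \eqref{bl:L3}.}
The matrix $1-\sigma\alpha_1$ vanishes on $\Sigma_\sigma$ and acts as $2$ on $\Sigma_{-\sigma}$. Together with \eqref{eq:null}, this yields
\begin{align*}
\D W_\lambda&=i\varepsilon A^3(\partial_1V+\alpha_2\partial_2U)+i\varepsilon^3A^3\alpha_2\partial_2V,\\
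N(W_\lambda)&=\varepsilon^2A^3B(U,V)+\varepsilon^4A^3B(V,U).
\end{align*}
Adding these identities and using \eqref{eq:UV} and \eqref{eq:W}, we obtain
\begin{equation}\label{eq:key}
\D W_\lambda+N(W_\lambda)=\mu c+\mu\lambda^{9/4}E(z),
\end{equation}
where
\[
E:=B(U,V)-B(U_0,V_0)+i\varepsilon\alpha_2\partial_2V+\varepsilon^2B(V,U).
\]
Since $\Lambda$ is finite, \eqref{eq:per} and \eqref{eq:estP} give
\[
\|(U_0,V_0)\|_{L^3(\Tl)}+\|\partial_2V\|_{L^1(\Tl)}\lesssim1,\qquad
\|(U-U_0,V-V_0)\|_{L^3(\Tl)}\lesssim\varepsilon,
\]
uniformly in $\xi$, $\lambda$ and $\varepsilon$. As $B$ is cubic, H\"older's inequality shows that $\|E\|_{L^1(\Tl)}\le C_0\varepsilon$, with $C_0$ independent of these three parameters. The mean of $\lambda^{9/4}|E|$ is exactly $\|E\|_{L^1(\Tl)}$. Thus \eqref{eq:key}, \eqref{eq:geom} and $\mu\le|\xi|$ imply
\[
\overline{|\xi+\D W_\lambda+N(W_\lambda)|}\le(\kappa_0+C_0\varepsilon)|\xi|.
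\]
We now fix $\varepsilon$ so small that $\kappa:=\kappa_0+C_0\varepsilon<1$. This proves \eqref{bl:R}. Furthermore,
\[
\overline{|W_\lambda|^3}\lesssim A^3\lambda^{-9/4}=\varepsilon^{-2}\mu\le\varepsilon^{-2}|\xi|,
\]
which is \eqref{bl:L3} with $M=C\varepsilon^{-2}$.

\emph{Step 3: Proof of \eqref{bl:Hs}.}
In this step the constants may depend on $\xi$, $\chi$ and $s$. We may assume that $\frac18<s<\frac14$ and that both periods are at most one. By \eqref{eq:P},
\[
U+\varepsilon^2V=Y_*^\#+\int_1^\lambda Y_L^\#\frac{{\rm d}L}L,\qquad
Y_L(z):=(z_1b_1+z_2b_2)\Theta_L(z),
\]
where $Y_*\in C_c^\infty(Q_1)$ and $b_1,b_2\in\Cn$ do not depend on $\lambda$. The function $Y_L$ is supported in $Q_L$, with $|Y_L|\lesssim L^{-1}$ and $|\nabla_zY_L|\lesssim L^{-2}$. Put $W^L(t,x):=AY_L^\#(z)$. By \eqref{eq:per} and $|\nabla_xz|\lesssim\lambda^{3/2}$,
\[
\overline{|W^L|^2}\lesssim\lambda^{-3/4}L^{1/4},\qquad
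\overline{|\nabla_xW^L|^2}\lesssim\lambda^{-3/4}L^{1/4}\big(\lambda^{3/2}/L\big)^2.
\]
Note that $\lambda^{3/2}/L\ge1$. Lemma \ref{lem:avg} and interpolation between $L^2$ and $H^1$ give
\[
\sup_t\|\chi W^L\|_{H^s}\lesssim\lambda^{-3/8}L^{1/8}\big(\lambda^{3/2}/L\big)^s
=\lambda^{\frac32(s-\frac14)}L^{\frac18-s}.
\]
The contribution of $Y_*$ obeys the same bound with $L=1$. Since $s>\frac18$, integration in $L$ yields $\sup_t\|\chi W_\lambda\|_{H^s}\lesssim\lambda^{\frac32(s-\frac14)}$, which tends to zero.
\end{proof}

\subsection{Principal perturbation and charge corrector}
Let $\psi_q$, $G$ and $s$ be as in Theorem \ref{thm:iter}. Fix $\eta>0$ and take $\chi_j,\xi_j$ from Lemma \ref{lem:loc}. Let $\sigma_j$ and $W_j=W_{j,\lambda}$ be given by Proposition \ref{pro:block} for $\xi=\xi_j$. The principal perturbation and the intermediate solution are
\begin{equation}\label{eq:w}
w:=\sum_j\chi_jW_j,\qquad\psi_*:=\psi_q+w.
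\end{equation}
Until the end of Section \ref{sec4}, $o(1)$ denotes a quantity that tends to zero as $\lambda\to\infty$, uniformly in time, while $\psi_q$, $G$, $s$, $\eta$ and the finite family $(\chi_j,\xi_j)$ are kept fixed. By \eqref{bl:Hs} with $s=0$, every bounded compactly supported function $b$ on $\R^{1+d}$ satisfies
\begin{equation}\label{eq:small}
\int_{\R^d}|b|\big(|W_j|+|W_j|^2\big)\dd x=o(1).
\end{equation}

If \eqref{it:Q} is not required, we set $\psi_{q+1}:=\psi_*$. Otherwise we assume \eqref{it:hyp} and correct the charge. Let $K\subset I$ be a compact set containing the temporal supports of all the $\chi_j$. The charge defect
\[
e(t):=\|\psi_*(t)\|_{L^2}^2-\|\psi_q(t)\|_{L^2}^2
=\sum_j\int_{\R^d}2\langle\chi_j\psi_q,W_j\rangle+\chi_j^2|W_j|^2\dd x
\]
is smooth and supported in $K$. The vector field $T_j:=\partial_t+\sigma_j\partial_{x_1}$ annihilates $W_j$. Since an $x_1$-derivative integrates to zero,
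\[
e'(t)=\sum_j\int_{\R^d}2\langle T_j(\chi_j\psi_q),W_j\rangle+T_j(\chi_j^2)|W_j|^2\dd x.
\]
By \eqref{eq:small}, we have $|e|+|e'|=o(1)$. The charge of $\psi_q$ is smooth and has a positive lower bound on $K$. For large $\lambda$ we can therefore define
\begin{equation}\label{eq:r}
r(t):=\Big(1+\frac{e(t)}{\|\psi_q(t)\|_{L^2}^2}\Big)^{-1/2},\qquad\psi_{q+1}:=r\psi_*.
\end{equation}
Then \eqref{it:Q} holds, and
\begin{equation}\label{eq:r2}
\supp(r-1)\subseteq K,\qquad|r-1|+|r'|=o(1).
\end{equation}
When no correction is made we put $r\equiv1$. In both cases,
\[
\psi_{q+1}-\psi_q=w+(r-1)\psi_*\in C_c^\infty(\Omega).
\]

\subsection{Estimates of perturbations}
The supports of the $\chi_j$ are disjoint and $\chi_j^3\le\chi_j$. Thus Lemma \ref{lem:avg}, \eqref{bl:L3} and \eqref{eq:loc2} give
\[
\|w\|_{3,\omega}^3\le\sum_j\int_{\R^d}\chi_j\omega|W_j|^3\dd x\le M\big(\|G\|_{1,\omega}+\eta\big)+o(1).
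\]
Also, $\|w\|_{H^s}=o(1)$ by \eqref{bl:Hs}. Under \eqref{it:hyp}, it follows that
\begin{equation}\label{eq:bdd}
\limsup_{\lambda\to\infty}\ \sup_{t\in K}\big(\|\psi_*\|_{L^1}+\|\psi_*\|_{L^3}+\|\psi_*\|_{H^s}\big)<\infty.
\end{equation}
By \eqref{eq:r2}, the term $(r-1)\psi_*$ is then $o(1)$ in $L^3\cap H^s$. In both cases we conclude that
\begin{equation}\label{eq:pert}
\|\psi_{q+1}-\psi_q\|_{3,\omega}^3\le M\|G\|_{1,\omega}+M\eta+o(1),\qquad
\|\psi_{q+1}-\psi_q\|_{H^s}=o(1).
\end{equation}

\section{The new error}\label{sec4}

\subsection{Decomposition of the error}
Disjointness of the supports gives $N(w)=\sum_j\chi_j^3N(W_j)$. From \eqref{eq:R}, \eqref{eq:w} and \eqref{eq:r} we then obtain
\begin{equation}\label{eq:dec}
R_{q+1}-R_q+G=R_{\rm osc}+R_{\rm loc}+R_{\rm low}+R_{\rm cor}.
\end{equation}
The four terms are the oscillation error
\[
R_{\rm osc}:=\sum_j\chi_j\big(\xi_j+\D W_j+N(W_j)\big),
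\]
the localization error
\[
R_{\rm loc}:=G-\sum_j\chi_j\xi_j+\sum_j(\chi_j^3-\chi_j)N(W_j),
\]
the lower order error
\[
R_{\rm low}:=\sum_ji(\partial_t\chi_j+\alpha\cdot\nabla\chi_j)W_j-m\beta w+N(\psi_q+w)-N(\psi_q)-N(w),
\]
and the corrector error
\[
R_{\rm cor}:=R[r\psi_*]-R[\psi_*]=(r-1)R[\psi_*]+ir'\psi_*+(r^3-r)N(\psi_*).
\]

\subsection{Verification of the $L^1$-decay}

\subsubsection{Oscillation error}
Apply Lemma \ref{lem:avg} with $\varphi=\chi_j(t,\cdot)\omega$. By \eqref{bl:R} and \eqref{eq:loc2},
\begin{equation}\label{eq:osc}
\|R_{\rm osc}\|_{1,\omega}\le\kappa\sum_j|\xi_j|\int_{\R^d}\chi_j\omega\dd x+o(1)
\le\kappa\|G\|_{1,\omega}+\eta+o(1).
\end{equation}

\subsubsection{Localization error}
We have $|N(W_j)|\lesssim|W_j|^3$. Lemma \ref{lem:avg} with $\varphi=\chi_j-\chi_j^3$, together with \eqref{bl:L3} and \eqref{eq:loc}, gives
\begin{equation}\label{eq:locerr}
\|R_{\rm loc}\|_{L^1}\le C\eta+o(1).
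\end{equation}

\subsubsection{Lower order error}
Since $N$ is a homogeneous cubic polynomial,
\[
|N(\psi_q+w)-N(\psi_q)-N(w)|\lesssim|\psi_q|^2|w|+|\psi_q||w|^2.
\]
The function $\psi_q$ is bounded on the supports of the $\chi_j$. Hence \eqref{eq:small} controls every term of $R_{\rm low}$, and
\begin{equation}\label{eq:low}
\|R_{\rm low}\|_{L^1}=o(1).
\end{equation}

\subsubsection{Corrector error}
This term occurs only under \eqref{it:hyp}, and it vanishes for $t\notin K$. By \eqref{eq:osc}--\eqref{eq:low}, the function
\[
R[\psi_*]=R_q-G+R_{\rm osc}+R_{\rm loc}+R_{\rm low}
\]
is bounded in $L^1$, uniformly for $t\in K$ and large $\lambda$. In view of \eqref{eq:r2} and \eqref{eq:bdd}, we get $\|R_{\rm cor}\|_{L^1}=o(1)$.

\medskip
Inserting the four estimates into \eqref{eq:dec}, we arrive at
\begin{equation}\label{eq:err}
\|R_{q+1}-R_q+G\|_{1,\omega}\le\kappa\|G\|_{1,\omega}+C_1\eta+o(1),
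\end{equation}
where $C_1$ depends only on the matrices and on $g_1,g_2$.

\section{Proof of main results}\label{sec5}

\subsection{Proof of Theorem \ref{thm:iter}}
First choose $\eta$ with $(C_1+M)\eta\le\delta/2$, which fixes the family $(\chi_j,\xi_j)$. Then choose $\lambda$ so large that the terms $o(1)$ in \eqref{eq:pert} and \eqref{eq:err} are at most $\delta/2$ for both weights. This gives \eqref{it:R}--\eqref{it:Hs}. Under \eqref{it:hyp}, identity \eqref{it:Q} holds by \eqref{eq:r}.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:approx}}
Set $I:=\R\setminus Z$. We need a starting point for the iteration that takes the rough values of $\tpsi$ on $Z$ and has a locally integrable error.

\begin{lem}\label{lem:start}
There is $\psi_0\in C(\R;H^s)$, whose restriction to $I$ belongs to $\X(I)$, such that
\begin{equation}\label{eq:start1}
\psi_0=\tpsi\ \text{ on }Z,\qquad
\|\psi_0\|_{L^2}=\|\tpsi\|_{L^2}\ \text{ and }\ \|\psi_0-\tpsi\|_{H^s}\le\varepsilon_*/2\ \text{ on }\R.
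\end{equation}
Moreover, for $\omega=e^{-|x|}$, the function
\begin{equation}\label{eq:start2}
t\mapsto\|\psi_0(t)\|_{3,\omega}^3+\|R[\psi_0](t)\|_{1,\omega},\qquad t\in I,
\end{equation}
is integrable on every bounded interval.
\end{lem}

\begin{proof}
Put $a(t):=\|\tpsi(t)\|_{L^2}$ and
\[
b(t):=a(t)\min\Big\{\frac12,\frac{\varepsilon_*}{8\|\tpsi(t)\|_{H^s}}\Big\}.
\]
The function $b$ is continuous and positive. Fix $h\in C_c^\infty((-1,1);[0,1])$ with $h(0)=1$.

For $t_0\in Z$, write $\tpsi(t_0)=\sum_{k\ge0}f_k$ with $f_k\in C_c^\infty(\R^d)$ and $\sum_k\|f_k\|_{H^s}<\infty$. Choose $\tau_k>0$ such that $\tau_k(1+\|\nabla f_k\|_{L^2}+\|f_k\|_{L^3}^3)\le8^{-k}$, and define
\[
\phi_{t_0}(t):=\sum_{k\ge0}h\Big(\frac{t-t_0}{\tau_k}\Big)f_k.
\]
The series converges uniformly in $H^s$, is locally finite for $t\ne t_0$, and equals $\tpsi(t_0)$ at $t=t_0$. Termwise estimates give
\begin{gather*}
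\|\phi_{t_0}\|_{L^3(\R^{1+d})}\le\sum_k(2\tau_k)^{1/3}\|f_k\|_{L^3}<\infty,\\
\int_I\|\nabla_{t,x}\phi_{t_0}\|_{L^2}\dd t\le\sum_k\big(\|h'\|_{L^1}\|f_k\|_{L^2}+2\tau_k\|\nabla f_k\|_{L^2}\big)<\infty.
\end{gather*}
For $t_0\notin Z$, let $\phi_{t_0}\in C_c^\infty(\R^d)$ be a time-independent function with $\|\phi_{t_0}-\tpsi(t_0)\|_{H^s}<b(t_0)$.

Each $t_0\in\R$ lies in an open interval $J_{t_0}$ that is disjoint from $Z\setminus\{t_0\}$ and on which $\|\phi_{t_0}-\tpsi\|_{H^s}<b$. Take a smooth locally finite partition of unity $(\pi_l)$ on $\R$ with $\supp\pi_l\subset J_{t_l}$, and set $\phi:=\sum_l\pi_l\phi_{t_l}$. Then $\phi\in C(\R;H^s)\cap\X(I)$, $\phi=\tpsi$ on $Z$, and $\|\phi-\tpsi\|_{H^s}\le b$. The function $\|\phi\|_{L^3}^3+\|\nabla_{t,x}\phi\|_{L^2}$ is integrable on bounded intervals.

Finally, let $\nu:=a/\|\phi\|_{L^2}$ and $\psi_0:=\nu\phi$. Since $\|\phi\|_{L^2}\ge a/2$, the function $\nu$ is continuous on $\R$ and smooth on $I$. It equals $1$ on $Z$ and satisfies $\nu\le2$ and $|\nu-1|\le2b/a$. Thus
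\[
\|\psi_0-\tpsi\|_{H^s}\le2b+\frac{2b}a\|\tpsi\|_{H^s}\le\frac{4b}a\|\tpsi\|_{H^s}\le\frac{\varepsilon_*}2,
\]
and \eqref{eq:start1} holds. On $I\cap[-T,T]$ we have $|\nu'|\le C(1+\|\partial_t\phi\|_{L^2})$, with $C$ depending on $a$ and $T$. Hence $\|\psi_0\|_{L^3}^3+\|\nabla_{t,x}\psi_0\|_{L^2}$ is integrable on bounded intervals. Since $\omega=e^{-|x|}$ belongs to $L^2\cap L^\infty$,
\[
\|R[\psi_0]\|_{1,\omega}\lesssim\|\nabla_{t,x}\psi_0\|_{L^2}+|m|\|\psi_0\|_{L^2}+\|\psi_0\|_{L^3}^3.
\]
This proves the last assertion.
\end{proof}

The next lemma lets us pass through the times in $Z$.

\begin{lem}\label{lem:glue}
If $\psi\in C(\R;L^2)\cap L^3_{\rm loc}(\R^{1+d})$ solves \eqref{eq:NLD} in the sense of distributions on $(\R\setminus Z)\times\R^d$, then $\psi$ is a global weak solution.
\end{lem}

\begin{proof}
By a partition of unity, it suffices to consider a test function $\varphi$ whose temporal support meets $Z$ only at one point $t_0$. Let $h\in C_c^\infty(\R)$ equal $1$ near $0$, and apply \eqref{eq:weak} to $(1-h((t-t_0)/\tau))\varphi$. The term in which the derivative falls on $h$ is
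\[
-\int_\R h'(y)F(t_0+\tau y)\dd y,\qquad F(t):=\int_{\R^d}\langle\psi,i\varphi\rangle\dd x.
\]
It tends to zero as $\tau\to0$, because $F$ is continuous and $\int h'=0$. The remaining terms converge to the left side of \eqref{eq:weak} by dominated convergence.
\end{proof}

We now run the iteration. Choose $\zeta_q\in C_c^\infty(I;[0,1])$, $q\ge0$, such that $\zeta_{q+1}=1$ on $\supp\zeta_q$ and the sets $\{\zeta_q\ne0\}$ cover $I$. Put
\[
\theta:=\frac{1+\kappa}2,\qquad\delta_q:=\min\{1,\varepsilon_*/2\}(1-\theta)\theta^q.
\]
Then
\begin{equation}\label{eq:delta}
\sum_{q\ge0}\delta_q\le\min\{1,\varepsilon_*/2\},\qquad\delta_q\le(\theta-\kappa)\theta^q.
\end{equation}
Start from the function $\psi_0$ of Lemma \ref{lem:start}. Given $\psi_q$ satisfying \eqref{it:hyp}, apply Theorem \ref{thm:iter}, including \eqref{it:Q}, with $\Omega=I\times\R^d$, $G=\zeta_qR_q$ and $\delta=\delta_q$. The new function $\psi_{q+1}$ again satisfies \eqref{it:hyp}. It agrees with $\psi_q$ near $Z$, so it extends to an element of $C(\R;H^s)$ equal to $\tpsi$ on $Z$.

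By \eqref{it:Hs} and \eqref{eq:delta}, the sequence $\psi_q$ converges in $H^s$, uniformly on $\R$, to some $\psi\in C(\R;H^s)$. Statements (iii), (iv) and (v) follow from \eqref{it:Q}, \eqref{eq:start1} and \eqref{eq:delta}.

To prove (i) and (ii), fix $t\in I$ and a weight $\omega$. Write
\[
E_q:=\|R_q(t)\|_{1,\omega},\qquad q_0=q_0(t):=\min\{q:\zeta_q(t)\ne0\}.
\]
Since $R_{q+1}=(1-\zeta_q)R_q+(R_{q+1}-R_q+G)$, estimate \eqref{it:R} gives
\[
E_{q+1}\le\big(1-(1-\kappa)\zeta_q(t)\big)E_q+\delta_q.
\]
In particular, $E_q\le E_0+1$ for all $q$. We claim that
\begin{equation}\label{eq:decay}
E_q\le(E_0+1)\theta^{q-q_0-1}\qquad\text{for all }q\ge0.
\end{equation}
This is already known for $q\le q_0+1$. If it holds for some $q\ge q_0+1$, then $\zeta_q(t)=1$ and
\[
E_{q+1}\le\kappa(E_0+1)\theta^{q-q_0-1}+(\theta-\kappa)\theta^q\le(E_0+1)\theta^{q-q_0}.
\]
The claim follows by induction. By \eqref{it:L3}, we deduce
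\begin{equation}\label{eq:incr}
\|\psi_{q+1}(t)-\psi_q(t)\|_{3,\omega}^3\le M(E_0+1)\theta^{q-q_0-1}\mathbf 1_{\{q\ge q_0\}}+\delta_q.
\end{equation}

First take $\omega=1$. On each compact set $K\subset I$, both $q_0$ and $E_0$ are bounded. Hence $\psi_q\to\psi$ in $C(K;L^3)$ by \eqref{eq:incr}, and $R_q\to0$ in $C(K;L^1)$ by \eqref{eq:decay}. This proves (ii). It also gives $N(\psi_q)\to N(\psi)$ in $C(K;L^1)$, so $\psi$ solves \eqref{eq:NLD} on $I\times\R^d$.

Next take $\omega=e^{-|x|}$. Summing the cube roots of \eqref{eq:incr}, we obtain a bound that is independent of $q_0$:
\[
\|\psi(t)\|_{3,\omega}^3\lesssim\|\psi_0(t)\|_{3,\omega}^3+\|R_0(t)\|_{1,\omega}+1,\qquad t\in I.
\]
The right side is integrable on bounded intervals by Lemma \ref{lem:start}. Therefore $\psi\in L^3_{\rm loc}(\R^{1+d})$, and Lemma \ref{lem:glue} gives (i).\hfill$\square$

\subsection{Proof of Theorem \ref{thm:exist}}
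If $\pin=0$, take $\psi=0$. Otherwise, let $\psi_{\rm out}\in L^2$ have the same charge as $\pin$. Spheres in $L^2$ are path-connected. Hence there is $\tpsi\in C(\R;L^2)$ of constant charge with $\tpsi(0)=\pin$ and $\tpsi(T)=\psi_{\rm out}$. Apply Theorem \ref{thm:approx} with $s=0$ and $Z=\{0,T\}$. Different choices of $\psi_{\rm out}$ give different solutions.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:compact}}
Choose a bounded open set $\Omega'\supset\supp\tpsi$ whose closure lies in $\Omega$, and let $\psi_0:=\tpsi$. If $\psi_q\in C_c^\infty(\Omega')$, then $R_q\in C_c^\infty(\Omega')$. We may therefore apply Theorem \ref{thm:iter} repeatedly on $\Omega'$, with $G=R_q$ and $\delta=\delta_q$, without requiring \eqref{it:Q}. By \eqref{it:R}, \eqref{eq:delta} and induction,
\[
\sup_t\|R_q\|_{L^1}\le\big(1+\sup_t\|R_0\|_{L^1}\big)\theta^q.
\]
By \eqref{it:L3} and \eqref{it:Hs}, the sequence $\psi_q$ converges in $H^s\cap L^3$, uniformly in time. Its limit is a global weak solution supported in the closure of $\Omega'$, and it stays within $\varepsilon_*$ of $\tpsi$ in $H^s$.\hfill$\square$

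\subsection{Proof of Theorem \ref{thm:obstr}}
Suppose that a weak solution with datum $\pin$ satisfies \eqref{eq:cont}. Fix $0<\tau<\min\{1,T\}$. Let $h$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\tau]$ and to $0$ on $[2\tau,\infty)$. The function
\[
F(t):=\int_{\R^d}h(|x|-t)|\psi(t,x)|^2\dd x
\]
is continuous on $[0,T]$. The matrix $\alpha\cdot x/|x|$ is unitary, so \eqref{eq:cont} gives, in the sense of distributions,
\[
F'(t)=-\int_{\R^d}h'(|x|-t)\Big(|\psi|^2-\Big\langle\frac{\alpha\cdot x}{|x|}\psi,\psi\Big\rangle\Big)\dd x\ge0.
\]
Consequently, for some $c>0$ independent of $\tau$,
\[
\int_{|x|<3\tau}|\psi(\tau)|^2\dd x\ge F(\tau)\ge F(0)\ge\int_{|x|<\tau}|\pin|^2\dd x=c\,\tau^{(d-2)/3}.
\]
By H\"older's inequality, with another constant $c'>0$,
\[
\int_{|x|<3\tau}|\psi(\tau)|^3\dd x\ge c'\tau^{-d/2}\tau^{(d-2)/2}=\frac{c'}\tau.
\]
This is not integrable at $\tau=0$, which contradicts Definition \ref{def:weak}.

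It remains to show that a weak solution in $L^4_{\rm loc}((0,T)\times\R^d)$ satisfies \eqref{eq:cont}. Let a subscript $\ell$ denote space-time mollification at scale $\ell$. On compact subsets of $(0,T)\times\R^d$ and for small $\ell$, pairing the mollified equation with $2i\psi_\ell$ gives
\[
\partial_t|\psi_\ell|^2+\sum_{j=1}^d\partial_j\langle\alpha_j\psi_\ell,\psi_\ell\rangle=-2\langle N(\psi)_\ell,i\psi_\ell\rangle.
\]
As $\ell\to0$, we have $\psi_\ell\to\psi$ in $L^4_{\rm loc}$ and $N(\psi)_\ell\to N(\psi)$ in $L^{4/3}_{\rm loc}$. The right side therefore tends to $-2\langle N(\psi),i\psi\rangle$ in $L^1_{\rm loc}$. This limit is zero, because by \eqref{eq:N} the vector $N(\psi)$ is a Hermitian matrix applied to $\psi$. Hence \eqref{eq:cont} holds.\hfill$\square$

\appendix
\section{Proof of Lemma \ref{lem:geom} (Geometric Lemma)}\label{appA}
The lemma rests on the classical fact that a null Lagrangian in two variables has degree at most two in the gradient; see \cite{BCO}. We prove the case that we need directly.

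\begin{proof}
Fix $\sigma=\pm1$. We claim that the vectors $c(\Phi)$, with $\Phi\in C_c^\infty(\R^2;\Sigma_\sigma)$, span $\Sigma_{-\sigma}$ over $\R$. Suppose that $\xi\in\Sigma_{-\sigma}$ is orthogonal to all of them, and put
\[
H(a,b):=\langle\xi,B(a,-\alpha_2b)\rangle,\qquad a,b\in\Sigma_\sigma.
\]
Then $H$ is quadratic in $a$ and linear in $b$, and $\int H(\partial_1\Phi,\partial_2\Phi)\dd z=0$ for every $\Phi$.

Fix $a,b\in\Sigma_\sigma$ and let $H_0:=H(a,b)$ and $H_1:=\frac{\rm d}{{\rm d}\tau}H(a+\tau b,a)|_{\tau=0}$. Take $\Phi=fa+\tau hb$ with real $f,h\in C_c^\infty(\R^2)$. The coefficient of $\tau$ in the integral must vanish, so
\[
\int_{\R^2}H_0(\partial_1f)^2\partial_2h+H_1\,\partial_1f\,\partial_2f\,\partial_1h\dd z=0.
\]
Since $h$ is arbitrary, integration by parts gives the pointwise identity
\[
(2H_0+H_1)\,\partial_1f\,\partial_1\partial_2f+H_1\,\partial_2f\,\partial_1^2f=0.
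\]
Evaluate it at the origin. Choosing $f=z_2+z_1^2$ near the origin gives $H_1=0$. Choosing $f=z_1+z_1z_2$ near the origin then gives $H_0=0$. Thus $H\equiv0$, which means that $\langle\xi,B(u,v)\rangle=0$ for all $u\in\Sigma_\sigma$ and $v\in\Sigma_{-\sigma}$.

Now take $u=\beta\xi$ and $v=\xi$. The matrices $\alpha_j\beta$ are skew-Hermitian, so $\langle\alpha_j\beta\xi,\xi\rangle=0$. By \eqref{eq:B},
\[
0=\langle\xi,B(\beta\xi,\xi)\rangle=2(g_1+g_2)|\xi|^4.
\]
Since $g_1+g_2\ne0$, we get $\xi=0$. This proves the claim.

Using both signs, we can choose pairs $(\sigma_k,\Phi_k)$, $1\le k\le2n$, such that the vectors $c(\Phi_k)$ form a real basis of $\Cn$. For $\tau\in\R$ and $L>0$ we have
\[
c\big(\tau\Phi(L\,\cdot)\big)=\tau^3L\,c(\Phi).
\]
We may therefore assume that each $\Phi_k$ is supported in $(-1,1)^2$ and that $|c(\Phi_k)|=1$. Let $\Lambda$ consist of the pairs $(\sigma_k,\pm\Phi_k)$.

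By compactness of the unit sphere, there is $\theta_0\in(0,1)$ such that $\max_k|\langle\xi,c(\Phi_k)\rangle|\ge\theta_0|\xi|$ for all $\xi\in\Cn$. Since $c$ is odd, for each $\xi\ne0$ there is $(\sigma,\Phi)\in\Lambda$ with
\[
\mu:=-\langle\xi,c(\Phi)\rangle\in[\theta_0|\xi|,|\xi|].
\]
Then $|\xi+\mu\,c(\Phi)|^2=|\xi|^2-\mu^2\le(1-\theta_0^2)|\xi|^2$. This is \eqref{eq:geom} with $\kappa_0=(1-\theta_0^2)^{1/2}$.
\end{proof}

\end{document}
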